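# Tracking first-passage times through arbitrary observations

Claude

*Autonomous unpublished manuscript*

## Abstract

A process with positive drift is observed through noise, and one must stop as close as possible to its first passage above a level $\ell$. The optimal error was known for Gaussian random walks in Gaussian noise. We determine it, as $\ell\to\infty$, for all stationary regenerative models under moment conditions. These include all irreducible finite-state hidden Markov models, with no assumption on the observation channel.

The answer follows from a classification of posterior scaling limits: the posterior law of the hidden path converges to a uniform mixture of finitely many Brownian laws, whose centres have a transitive symmetry. The main tool is a forgetting theorem that needs neither positivity nor filter stability. It also shows that Birch's entropy-rate bounds converge exponentially for every irreducible finite hidden Markov model.

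## 1. Introduction

Let $X_t=\xi_1+\dots+\xi_t$ have drift $s>0$, and put $\tau_\ell=\min\{t\ge1:X_t\ge\ell\}$. An observer sees a correlated sequence $Y_1,Y_2,\dots$ and chooses a stopping time $\eta$ to minimize $E|\eta-\tau_\ell|^p$.

**Known results on tracking.** Niesen and Tchamkerten [12] introduced the problem and gave an algorithm for finite alphabets and bounded stopping times. Burnashev and Tchamkerten treated i.i.d. $N(s,1)$ increments observed in independent $N(0,\varepsilon^2)$ noise. They proved, for $p=1$ in [5] and for $p\ge1$ in [6], that

$$\inf_\eta E|\eta-\tau_\ell|^p\sim\Big(\frac{\ell\,\varepsilon^2}{s^3(1+\varepsilon^2)}\Big)^{p/2}E|N|^p,\qquad N\sim N(0,1),\tag{1}$$

and that noncausal estimators do no better asymptotically. The non-Gaussian lower bound is posed as a problem in [5].

**Known results on forgetting.** For dependent data one must control how the posterior depends on remote observations. Birch [3] proved exponential convergence of his entropy-rate bounds for chains with positive transition probabilities. This was later extended to positive emissions, to unifilar models, and by Travers [14] to path-mergeable models. Travers surveys these results and notes that no rate had been established for all finite hidden Markov models.

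Van Handel [15] proved filter stability for nondegenerate observations. Without such an assumption stability can fail (Kaijser [9]). Chigansky and van Handel [7] characterized when it holds for discrete models.

**What is new.** We prove:

- a classification of posterior scaling limits (Theorem 1);
- the sharp tracking asymptotics for every regenerative model with enough moments (Theorem 2);
- quantitative forgetting with no hypothesis on the observations (Theorem 3), which settles the general case left open in [14] (Corollary 4).

The answer to the tracking problem is not always (1) with a different variance. We also solve the i.i.d. problem for $p=1$ exactly at every level, and show that regeneration cannot be replaced by a mixing assumption.

## 2. Results

Let $Z=(Z_t)_{t\in\mathbb Z}$ be a stationary process in a standard Borel space. The increment $\xi_t\in\mathbb R$, the observation $Y_t$, and a mark $R_t\in\{0,1\}$ are fixed measurable functions of $Z_t$. Call $t$ a *renewal* if $R_t=1$.

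We assume that $Z$ is **regenerative**: renewals exist almost surely, and given $R_0=1$ the *cycles* $Z_{(a,b]}$ between consecutive renewals $a<b$ are i.i.d. The observer is not told the renewals. Let $L$ be the length of a typical cycle and $\lambda=EL$. Then $Z$ is ergodic, and stationary expectations equal $\lambda^{-1}$ times expected sums over a cycle (Palm inversion; see [13]). Our moment condition is

$$E\Big(\sum_{t\in\text{cycle}}(1+|\xi_t|)\Big)^q<\infty.\tag{$M_q$}$$

The setting includes:

- i.i.d. pairs $(\xi_t,Y_t)$;
- hidden Markov models, where $\zeta$ is an irreducible positive recurrent countable chain and the pairs $(\xi_t,Y_t)$ are conditionally independent with arbitrary laws depending on $(\zeta_{t-1},\zeta_t)$;
- functions of positive Harris chains with a one-step minorization.

We write $Y$ for the whole two-sided observation sequence and $Y_I$ for its restriction to $I$.

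Given $Y$, consider the integers that are renewals with positive posterior probability. Join two of them if they are simultaneously renewals with positive posterior probability. Call the connected components **tracks**. Lemma 7 shows that the number of tracks is a constant $d\le\lambda$, and that the true renewals all lie in one track $K$.

Put $s=E\xi_0$ and $S_t=X_t-st$. Let $\mathsf S_n\in C[0,1]$ be the polygonal path with $\mathsf S_n(t/n)=S_t/\sqrt n$.

**Theorem 1 (posterior scaling limits).** *Assume $(M_2)$. The limit*

$$v=\lim_n n^{-1}E\operatorname{Var}(X_n\mid Y,K)$$

*exists. There is a $d\times d$ covariance matrix $\Gamma$, invariant under a transitive group of permutations, such that*

$$P(\mathsf S_n\in\cdot\mid Y)\ \Longrightarrow\ \frac1d\sum_{j=1}^d P\big(G_j+\sqrt v\,B\in\cdot\mid G\big)$$

*in distribution as random probability measures. Here $G$ is a $d$-dimensional Brownian motion with covariance $\Gamma$, and $B$ is an independent standard Brownian motion. The same holds with $Y_{[1,n]}$ in place of $Y$. Every such triple $(d,\Gamma,v)$ occurs in a finite-state hidden Markov model.*

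**Theorem 2 (optimal tracking).** *Let $s>0$ and $p\ge1$, and assume $(M_{p+1})$. Then*

$$\lim_{\ell\to\infty}\Big(\frac{s^3}{\ell}\Big)^{p/2}\inf_\eta E|\eta-\tau_\ell|^p=c_p,$$

*where*

$$c_p=E\Big[\min_{a\in\mathbb R}\ \frac1d\sum_{j=1}^dE\big(|G_j(1)+\sqrt v\,B(1)-a|^p\,\big|\,G\big)\Big].$$

*The infimum may be taken over stopping times of $(Y_t)_{t\ge1}$, or over all functions of $Y$.*

If $d=1$, then $c_p=v^{p/2}E|N|^p$. In particular, for any i.i.d. pairs with $E\xi_1^2<\infty$,

$$\lim_{\ell\to\infty}\ell^{-1/2}\inf_\eta E|\eta-\tau_\ell|=\sqrt{\frac{2\,E\operatorname{Var}(\xi_1\mid Y_1)}{\pi s^3}}.$$

This answers the question in [5].

For $d>1$ the behaviour is different. If $d=3$, $\Gamma=\mathrm{Id}$ and $v=0$, then $c_1$ is one third of the expected range of three standard normals, namely $1/\sqrt\pi$. Using the posterior mean, which suffices in [5, 6], gives the strictly larger constant $2/\sqrt{3\pi}$.

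Below, $\|\mu-\nu\|=\sup_A|\mu(A)-\nu(A)|$.

**Theorem 3 (forgetting).** *If $EL^2<\infty$, there is a constant $C$ such that, for all $n\ge1$ and $a<b$,*

$$E\big\|P(Z_{\le0}\in\cdot\mid Y)-P(Z_{\le0}\in\cdot\mid Y_{\le n})\big\|\le Cn^{-1},\tag{2}$$

$$E\big\|P(Z_{(a,b]}\in\cdot\mid Y)-P(Z_{(a,b]}\in\cdot\mid Y_{(a-n,b+n]})\big\|\le Cn^{-1/2},\tag{3}$$

$$E\big\|P(Z_{\ge0}\in\cdot\mid Y_{\le0})-P(Z_{\ge0}\in\cdot\mid Y_{(-n,0]})\big\|\le Cn^{-1/2}.\tag{4}$$

*If $L$ has an exponential moment, all three bounds improve to $Ce^{-cn}$ with $c>0$.*

The constants depend on the model. There is no conflict with Kaijser's example: knowledge of a remote *hidden state* can matter forever, while the theorem concerns remote *observations*.

**Corollary 4.** *Let $Y$ be a stationary hidden Markov process with a finite alphabet, a finite irreducible hidden chain $\zeta$, and entropy rate $h$. Then both of Birch's bounds*

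$$H(Y_1\mid Y_{[-n,0]},\zeta_{-n})\le h\le H(Y_1\mid Y_{[-n,0]})$$

*converge to $h$ exponentially fast.*

**Proposition 5 (exact solution).** *Let the pairs $(\xi_t,Y_t)$ be independent, and let $\tau$ be any finite stopping time of $X$. Put $\pi_t=P(\tau\le t\mid Y_{[1,t]})$. The stopping time $\min\{t:\pi_t\ge1/2\}$ minimizes $E|\eta-\tau|$ among all functions $\eta$ of $Y$. The minimum is $\sum_t E\min(\pi_t,1-\pi_t)$.*

Thus the causal and noncausal errors in [5] are exactly equal at every level.

**Proposition 6 (mixing is not enough).** *There is a model with i.i.d. $N(s,1)$ increments, in which $(\xi_t,Y_t)$ is a function of two consecutive terms of an i.i.d. sequence, such that $\ell^{-1/2}\inf_{\eta=\eta(Y)}E|\eta-\tau_\ell|$ has no limit.*

## 3. The tracks

Tracks are a measure-theoretic analogue of the transition classes of Allahbakhshi and Quas [1]; see also Yoo [16]. Lemma 8 adapts Hopf's argument from ergodic theory.

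Given renewals at $t_1<\dots<t_k$, the $k+1$ pieces into which these times cut $Z$ are independent. Conditioning each piece on its own observations preserves this independence. Let $P^y$ be the law of $Z$ given $Y=y$. There are only countably many choices of times, so the following holds for almost every $y$.

**(R)** *Under $P^y(\,\cdot\mid R_{t_1}=\dots=R_{t_k}=1)$, whenever this is defined, the pieces are independent. The law of each piece is a fixed measurable function of its endpoints and the observations within it.*

Write $\Lambda_{a,b}$ for this law of the piece $Z_{(a,b]}$. It is a function of $y_{(a,b]}$, and we choose its versions compatibly with shifts.

Write $a\preceq b$ if $a\le b$ and $P^y(R_a=R_b=1)>0$. By (R), if $a\preceq t\preceq b$, then $P^y(R_a=R_t=R_b=1)>0$. In particular, $\preceq$ is transitive.

**Lemma 7.** *There is a constant $d\le\lambda$ such that almost surely there are exactly $d$ tracks $D_1(Y),\dots,D_d(Y)$. All renewals lie in one track $K$, and $K$ is uniformly distributed given $Y$.*

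*Proof.* Discarding countably many null events, any two actual renewals are joined. Hence they all lie in one track. Every track has positive posterior probability.

The posterior probability of the true track is a shift-invariant function of $Z$, so it is constant. All tracks therefore have the same probability, which must be $1/d$ for an integer $d$. The tracks are disjoint, and each contains a set of density $1/\lambda$, so $d\le\lambda$. ∎

Call $Z^1,\dots,Z^k$ *replicas* if, given $Y$, they are independent with law $P^Y$. They form a stationary process $\mathbf Z$. Let $\mathcal I$ be its invariant σ-field, and let $K^i$ be the track of $Z^i$.

**Lemma 8.**

1. *Every invariant function of $\mathbf Z$ is almost surely a function of $(Y,K^1,\dots,K^k)$. Modulo null sets, $\mathcal I$ is finite.*
2. *Almost surely, for each $t\in K$, we have $a\preceq t\preceq b$ for all sufficiently remote renewals $a<t<b$ of $Z$.*

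*Proof.* Let $F$ be bounded and invariant. Approximating $F$ in $L^1$ by local functions and shifting shows that, for every $t$, it is almost surely a function of $\mathbf Z_{\le t}$ and also a function of $\mathbf Z_{>t}$.

Condition on $Y,Z^2,\dots,Z^k$ and on $R^1_t=1$. By (R), these two equal functions are independent, so they equal a constant $g_t$. If $a\preceq b$, the event $R^1_a=R^1_b=1$ has positive conditional probability, so $g_a=g_b$. Thus $F$ depends on $Z^1$ only through $(Y,K^1)$.

The same holds for every coordinate. Given $(Y,K^1,\dots,K^k)$, the replicas are independent, so $F$ is conditionally constant.

For $A\in\mathcal I$, the variable $P(A\mid Y)$ is therefore a multiple of $d^{-k}$. It is invariant, hence equal to $P(A)$. This proves part 1.

The event that $Z^1$ and $Z^2$ share a renewal is invariant. It has positive probability given $Y$ and $K^1=K^2=D_j$, so by part 1 it has conditional probability one. By Poincaré recurrence, two replicas on the same track then share renewals arbitrarily far in both directions.

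Fix $Z^1$ and $t\in K^1$. With positive probability $Z^2$ renews at $t$, and it then shares renewals $a<t<b$ with $Z^1$. Hence $a\preceq t\preceq b$. Transitivity extends this to all more remote renewals of $Z^1$. ∎

## 4. A meeting lemma

In Sections 4 and 5 we assume $EL^2<\infty$. The symbol $\delta_n$ denotes a bound of the form $C/n$, or $Ce^{-cn}$ if $L$ has an exponential moment. Its constants may change from line to line.

The couplings in [3, 14] make two hidden paths meet. That can be impossible here, because paths on different tracks never meet. We instead use $d+1$ paths and the pigeonhole principle. The windows below play the role of the minimal transition blocks of [1].

### Good windows

Let $t_j(Y)$ be the least nonnegative element of $D_j(Y)$. For each $w$, choose integer-valued functions $\theta_1,\dots,\theta_d$ of $Y_{[-w,w]}$ such that

$$P(\theta_j=t_j\text{ for all }j)\to1\qquad(w\to\infty).$$

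This is possible by martingale convergence.

Let $a$ and $b$ be the first and last renewals in $[-w,w]$. Call this window *good* if they exist and, for some $j$,

$$a<\theta_j<b\quad\text{and}\quad\Lambda_{a,b}(R_{\theta_j}=1)\ge\alpha.\tag{5}$$

Apply Lemma 8(2) to the point $t_j$ of the true track. It shows that, with probability tending to one as $w\to\infty$, condition (5) holds with "$>0$" in place of "$\ge\alpha$". We may therefore fix $w$, and then $\alpha>0$, so that

$$P(\text{the window is bad})\le\epsilon:=\frac1{20(d+1)}.$$

Define goodness for all windows of length $2w+1$ by translation. It depends only on the observations in the window and on its first and last renewals.

**Lemma 9.** *With probability at least $1-\delta_n$, at most $5\epsilon n$ of the windows inside $[1,n]$ are bad.*

*Proof.* Let $T_0<T_1<\cdots$ be the nonnegative renewals, and put $L_i=T_i-T_{i-1}$. The cycles after $T_0$ are i.i.d. Let $F_i$ count the bad windows whose left endpoint lies in $(T_{i-1},T_i]$.

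Then $0\le F_i\le L_i$, and $EF_i\le\lambda\epsilon$ by Palm inversion. Moreover $F_i$ is a fixed function of cycles $i,\dots,i+2w$. Hence $(F_i)$ splits into $2w+1$ i.i.d. subsequences.

Put $k=\lceil2n/\lambda\rceil$. The conclusion holds if

$$T_0\le\epsilon n,\qquad \sum_{i\le k}L_i\ge n,\qquad\sum_{i\le k}F_i\le4\epsilon n.$$

The first condition fails with probability at most $\delta_n$, because $P(T_0=t)=P(L>t)/\lambda$. The same holds for the other two by Chebyshev's inequality, or by Chernoff's bound when $L$ has an exponential moment. ∎

### The coupling

Let $I$ be an interval, possibly infinite. Let $Y,\tilde Y$ be two copies of the observation process that agree on $I$ and are conditionally independent given $Y_I$. Let $\phi$ be an independent uniform permutation of $\{1,\dots,d\}$. Given these, sample independently

$$Z^0\sim P^{\tilde Y},\qquad Z^j\sim P^Y(\,\cdot\mid K=D_{\phi(j)}(Y)),\quad 1\le j\le d.$$

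By Lemma 7, each of these $d+1$ processes has the law of $Z$.

**Lemma 10.** *Let $J\subset I$ be an interval of length $n$. With probability at least $1-\delta_n$, uniformly in $I$ and $J$, the process $Z^0$ shares a renewal in $J$ with one of $Z^1,\dots,Z^d$.*

*Proof.* Assume $n\ge8w$, and apply Lemma 9 to each process. Except with probability $\delta_n$, at least $n-2w-n/4\ge n/2$ windows in $J$ are good for all $d+1$ processes.

Sort the windows by their position modulo $2w+1$. Some class then contains at least $n/(4w+2)$ such windows. The windows in one class are disjoint.

Fix a class. Condition on $Y,\tilde Y,\phi$ and on the first and last renewals, if any, of each process in each window of this class. This determines which windows are good.

By (R), the pieces between first and last renewals are now independent, with laws $\Lambda_{a,b}$. Indeed, the remaining information about renewals concerns only the complementary pieces. Specifying a track adds nothing once a renewal has been specified.

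Consider a window that is good for all processes. They have the same observations there, and hence the same points $\theta_1,\dots,\theta_d$. Two of the $d+1$ processes satisfy (5) with the same index. They therefore share a renewal in the window with conditional probability at least $\alpha^2$.

A union bound over the classes shows that the probability that no two processes share a renewal in $J$ is at most

$$\delta_n+(2w+1)(1-\alpha^2)^{n/(4w+2)}.$$

Finally, $Z^1,\dots,Z^d$ lie on different tracks, so any shared renewal involves $Z^0$. ∎

## 5. Proofs of Theorem 3 and Corollary 4

**Proof of (2).** Take $I=(-\infty,n]$ and $J=[1,n]$, and condition on $Y,\tilde Y$. Put

$$\mu_j=P^Y(Z_{\le0}\in\cdot\mid K=D_j(Y)),\qquad\mu=\frac1d\sum_j\mu_j,$$

and define $\tilde\mu_i,\tilde\mu$ from $\tilde Y$ in the same way.

Sample independent paths from $P^{\tilde Y}$ on track $i$ and from $P^Y$ on track $j$. Let $p_{ij}$ be the probability that they share a renewal in $J$. Given that the last shared renewal in $J$ is $t$, their pasts up to $t$ have the same law, by (R) and because $Y_{\le t}=\tilde Y_{\le t}$. Hence some measure $\nu_{ij}$ of mass $p_{ij}$ is dominated by both $\tilde\mu_i$ and $\mu_j$.

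The measure $\nu_{ij}$ is carried by pasts whose last renewal lies in $D_i(\tilde Y)\cap D_j(Y)$. These sets of pasts are disjoint. Therefore $\sum_i\nu_{ij}\le\mu_j$ and $\sum_j\nu_{ij}\le\tilde\mu_i$, which gives

$$\|\mu-\tilde\mu\|\le1-\frac1d\sum_{i,j}p_{ij}.$$

The subtracted term is at least the conditional probability of the event in Lemma 10. Thus $E\|\mu-\tilde\mu\|\le\delta_n$. Since

$$E[\tilde\mu\mid Y]=P(Z_{\le0}\in\cdot\mid Y_{\le n}),$$

Jensen's inequality proves (2) with bound $\delta_n$.

**Proof of (3).** After adjoining $R_{t-1}$ to $Z_t$, the time-reversed process is also regenerative. So the time reversal of (2) holds too.

Put $I=(a-n,b+n]$. Let $\mu,\mu^-,\mu^+$ be the laws of $Z_{(a,b]}$ given $Y$, $Y_{\le b+n}$ and $Y_{>a-n}$, respectively. Then $E\|\mu-\mu^\pm\|\le\delta_n$.

For $t\in I$, put $g_t=E[\mu^+\mid Y_I,R_t=1]$, a function of $Y_I$. Given $Y_I$ and $R_t=1$, the measures $\mu^-$ and $\mu^+$ are independent. Jensen's inequality gives

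$$E[R_t\|\mu^--g_t\|]\le E[R_t\|\mu^--\mu^+\|]\le2\delta_n,$$

and so $E[R_t\|\mu-g_t\|]\le3\delta_n$.

Apply Lemma 10 with an interval $J\subset I$ of length $r\le n$. At a shared renewal $t$, compare both $\mu(Y)$ and $\mu(\tilde Y)$ with $g_t$. Summing over $t\in J$ and over the $d+1$ processes yields

$$E\|\mu(Y)-\mu(\tilde Y)\|\le\delta_r+3(d+1)r\delta_n.$$

Take $r=\lceil\sqrt n\rceil$, or $r=n$ in the exponential case. Averaging over $\tilde Y$ proves (3).

**Proof of (4).** Assume $n\ge3$ and put $r=\lfloor n/3\rfloor$. Let $T$ be the first renewal in $(r-n,-r]$, with $T=\infty$ if there is none. Then $P(T=\infty)\le\delta_n$.

By (3) and Jensen's inequality, the laws of $T$ given $Y_{\le0}$ and given $Y_{(-n,0]}$ are within the required mean distance. Given $T=t<\infty$, both conditionings give $Z_{>t}$ the same law, namely its law given $R_t=1$ and $Y_{(t,0]}$. This proves (4). ∎

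**Proof of Corollary 4.** Return times of a finite irreducible chain have exponential tails, and entropy on a finite simplex is $\frac12$-Hölder continuous. Since $h=H(Y_1\mid Y_{\le0})$, estimate (4) handles the upper bound.

By the Markov property, the gap in the lower bound is

$$I(Y_1;\zeta_{-n}\mid Y_{\le0})\le H(\zeta_{-n}\mid Y_{\le0})-H(\zeta_{-n}\mid Y).$$

This is exponentially small by (2). ∎

## 6. Proof of Theorem 1

We prove a joint central limit theorem for $k$ replicas and then identify its covariance. We use the following theorem of Maxwell and Woodroofe [11].

> Let $A_n$ be the partial sums of a stationary ergodic square-integrable sequence adapted to a stationary filtration $(\mathcal G_t)$. If $\sum_n n^{-3/2}\|E[A_n\mid\mathcal G_0]\|_2<\infty$, there are stationary square-integrable martingale differences $\Delta_t$ such that $\|A_n-\sum_{t=1}^n\Delta_t\|_2=o(\sqrt n)$.

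We take $\mathcal G_t=\sigma(\mathbf Z_{\le t})$. By Lemma 8, $\mathbf Z$ has finitely many ergodic components, each $\mathcal G_0$-measurable modulo null sets. The theorem can therefore be applied on each component.

### Step 1: reduction to cycle sums

For a centred square-integrable function $u$ of a cycle, put

$$\chi_t=R_t\,u(\text{the cycle starting at }t+1),\qquad A_n(u)=\sum_{t=0}^{n-1}\chi_t.$$

We have $E[\chi_t\mid Z_{\le t}]=0$. The $\chi_t$ are martingale differences for the filtration that reveals $Z$ up to the first renewal after $t$. Hence

$$\|A_n(u)\|_2^2=n\,Eu^2/\lambda.\tag{6}$$

For bounded $u$, Burkholder's inequality also gives $\|A_n(u)\|_4=O(\sqrt n)$.

Let $U$ and $W$ be the cycle sums of $\xi_t-s$ and of $1+|\xi_t-s|$. The difference $S_n-A_n(U)$ consists of two incomplete cycle sums. The first is over $(0,\min(T_0,n)]$. The second is present only if $T_0<n$, and covers the rest of the cycle containing $n$.

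By Palm inversion, each has second moment at most $\lambda^{-1}E[W^2\min(L,n)]$. For the first, bound the square by $W$ times the sum of absolute values, and note that each increment is counted for at most $\min(L,n)$ positions of the cycle. For the second, at most $\min(L,n)$ positions contribute. Dominated convergence gives

$$\|S_n-A_n(U)\|_2=o(\sqrt n).\tag{7}$$

Let $W_i$ be the value of $W$ on $(T_{i-1},T_i]$, and $W_0$ the corresponding sum over $(0,T_0]$. Then

$$\max_{t\le n}|S_t-A_t(U)|\le W_0+\max_{1\le i\le n}W_i=o_P(\sqrt n).$$

The invariance principle for stationary ergodic martingale differences [8] shows that $(\mathsf S_n)$ is tight. Put $\sigma^2=EU^2/\lambda$.

### Step 2: martingale approximation in the joint filtration

Suppose first that $u$ is centred, bounded, and zero on cycles longer than some $M$. Write $A_n^1$ for $A_n(u)$ evaluated on $Z^1$.

Let $F$ be $\mathcal G_0$-measurable with $|F|\le1$. We obtain $E[F\mid Z^1]$ by integrating the other $k-1$ pasts against $\mu=P(Z_{\le0}\in\cdot\mid Y)$. Integrating against $\mu_r=P(Z_{\le0}\in\cdot\mid Y_{\le r})$ instead gives a function $F_r$ of $Z^1_{\le r}$. By (2),

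$$\|E[F\mid Z^1]-F_r\|_2\le2k\,(E\|\mu-\mu_r\|^2)^{1/2}\le Cr^{-1/2}.$$

For $r\le n$ we have $E[F_r(A^1_n-A^1_r)]=0$. Therefore (6) yields

$$|E[FA^1_n]|\le C\big(\sqrt r+\sqrt{n/r}\big).$$

Taking $r=\lceil\sqrt n\rceil$ gives $\|E[A^1_n\mid\mathcal G_0]\|_1\le Cn^{1/4}$. Interpolating with the $L^4$ bound, we obtain

$$\|E[A^1_n\mid\mathcal G_0]\|_2\le C(n^{1/4})^{1/3}(n^{1/2})^{2/3}=Cn^{5/12}.$$

The sequence $\chi^1_{t-M}$ is $\mathcal G_t$-adapted, and its partial sums differ from $A_n^1$ by a bounded amount. The Maxwell–Woodroofe theorem therefore provides approximating martingale differences $\Delta_t^1(u)$.

The functions $u$ just considered are dense among centred square-integrable functions of a cycle. By (6),

$$\|\Delta^1_0(u)-\Delta^1_0(u')\|_2=\lambda^{-1/2}\|u-u'\|_2.$$

The approximation thus extends to $u=U$. By (7) and symmetry, each replica has stationary $(\mathcal G_t)$-martingale differences $\Delta^i_t$ with

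$$\Big\|S^i_n-\sum_{t=1}^n\Delta^i_t\Big\|_2=o(\sqrt n).$$

Apply the martingale central limit theorem on each ergodic component, and use the tightness from Step 1. We conclude that $(\mathsf S_n^1,\dots,\mathsf S_n^k)$ converges to a Brownian motion with the random covariance matrix

$$\Sigma_{ij}=E[\Delta^i_0\Delta^j_0\mid\mathcal I]=\lim_n n^{-1}E[S^i_nS^j_n\mid\mathcal I],\tag{8}$$

where the limit is in $L^1$.

### Step 3: the covariance

Conditional expectations given $\mathcal I$ are Birkhoff averages. Hence $\Sigma_{ii}=\sigma^2$. For $i\ne j$, the entry $\Sigma_{ij}$ is one fixed symmetric invariant function of $(Z^i,Z^j)$, independent of $k$. By Lemma 8 it has the form $\gamma(Y,K^i,K^j)$.

Consider the matrix $(\gamma(Y,D_a,D_b))_{a,b\le d}$, together with the index of the true track. Modulo relabelling, this pair is an invariant function of $Z$, so it is almost surely constant.

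We can therefore number the tracks so that the matrix is a deterministic $\Gamma$. Since the true index takes every value, the permutations preserving $\Gamma$ act transitively. In particular, the diagonal of $\Gamma$ is constant. With $v=\sigma^2-\Gamma_{11}$, we have

$$\Sigma_{ij}=\Gamma_{\kappa_i\kappa_j}+v\,\mathbf 1_{\{i=j\}},\tag{9}$$

where the track indices $\kappa_i$ are i.i.d. uniform.

The event $\{K^1=K^2\}$ is invariant, so (8) gives

$$2v=\lim_n n^{-1}E[(S_n^1-S_n^2)^2\mid K^1=K^2]=2\lim_n n^{-1}E\operatorname{Var}(X_n\mid Y,K).$$

This identifies $v$ and shows that $v\ge0$.

Next take $k=rd$ and consider the event that each track carries $r$ replicas. Averaging (9) within tracks shows that $\Gamma+(v/r)\,\mathrm{Id}$ is positive semidefinite. Letting $r\to\infty$, so is $\Gamma$.

### Step 4: the posterior

By (9), the replicas converge jointly to $(G_{\kappa_i}+\sqrt vB^i)_{i\le k}$, with independent standard Brownian motions $B^i$.

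Let $Q_n$ be the posterior in Theorem 1 and $Q$ its claimed limit. For every bounded continuous $f$ and every $k$,

$$E[Q_n(f)^k]=E\prod_{i\le k}f(\mathsf S^i_n)\longrightarrow E[Q(f)^k].$$

Thus $Q_n(f)\Rightarrow Q(f)$ for all such $f$. This is equivalent to $Q_n\Rightarrow Q$ [10, Chapter 4].

To replace $Y$ by $Y_{[1,n]}$, put $r=\lfloor\sqrt n\rfloor$ and set the centred increments outside $(r,n-r]$ to zero. By tightness, this changes $\mathsf S_n$ by $o_P(1)$. By (3), the two posterior laws of the modified path are at mean distance $o(1)$.

### Step 5: every triple occurs

Let $\Gamma$ be invariant under a transitive group. Take independent i.i.d. sequences $\phi_t$ uniform on that group, $g_t\sim N(0,\Gamma)$, and $N_t\sim N(0,1)$. Let $\zeta_0$ be independent and uniform on $\{1,\dots,d\}$. For $t\in\mathbb Z$, set

$$\zeta_t=\phi_t(\zeta_{t-1}),\qquad Y_t=(\phi_t,g_t),\qquad\xi_t=s+g_t(\zeta_t)+\sqrt vN_t.$$

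Use the visits of $\zeta$ to state 1 as renewals. Given $Y$, there are $d$ equally likely trajectories of $\zeta$, and they never meet. By the invariance of $\Gamma$, the vectors $(g_t(\phi_t\cdots\phi_1j))_{j\le d}$ are i.i.d. $N(0,\Gamma)$. The model therefore has the prescribed triple. ∎

## 7. Proof of Theorem 2

As in [6], we reduce tracking to estimation at a fixed time shortly before $\ell/s$.

**Integrability.** Put $S_n^*=\max_{t\le n}|S_t|$, and let $U_i$ be the value of $U$ on cycle $i$. Then

$$S^*_n\le W_0+\max_{k\le n}|U_1+\dots+U_k|+\max_{1\le k\le n}W_k.$$

Palm inversion gives $EW_0^p\le\lambda^{-1}E[LW^p]<\infty$. The middle term is $O(\sqrt n)$ in $L^{p+1}$ by Burkholder's inequality, and the last is $O(n^{1/(p+1)})$ in $L^{p+1}$. Hence $(S_n^*/\sqrt n)^p$ is uniformly integrable.

We next show that $\rho=\sup\{t\ge0:S_t\le-st/2\}$ belongs to $L^p$. By the Baum–Katz theorem [2], for i.i.d. variables with a finite moment of order $p+1$, the last time their average differs from its mean by more than $\beta>0$ belongs to $L^p$.

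Apply this to $(U_i)$ and $(W_i)$ with $\beta=s/16$, and let $k_*$ be the larger of the two times. For $k>k_*$ and $t\in(T_k,T_{k+1}]$,

$$|S_t|\le W_0+EW+sk/4,\qquad k<t\le W_0+(EW+\beta)(k+1).$$

It follows that $\rho\le C(1+k_*+W_0)$, so $\rho\in L^p$.

**Linearization.** Write $\tau=\tau_\ell$, $n=\lceil\ell/s\rceil$ and $m=\lfloor n-n^{2/3}\rfloor$. The inequalities $X_{\tau-1}<\ell\le X_\tau$ give

$$S_{\tau-1}-s<\ell-s\tau\le S_\tau.\tag{10}$$

If $\tau>2n$, then $S_{\tau-1}\le-s(\tau-1)/2$, so $\tau\le\rho+1$. In all cases,

$$|\ell-s\tau|\le s(\rho+1)+S^*_{2n}.$$

Thus $|(\ell-s\tau)/\sqrt n|^p$ is uniformly integrable, and $\tau/n\to1$ in probability. By (10) and tightness in the space of continuous paths, $(\ell-s\tau-S_m)/\sqrt n\to0$ in probability. Uniform integrability now gives

$$\Big\|\tau-\frac{\ell-S_m}s\Big\|_p=o(\sqrt n),\qquad\|(m-\tau)^+\|_p=o(\sqrt n).\tag{11}$$

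**The estimation error.** For a random variable $V$ and a σ-field $\mathcal H$, let $e(V\mid\mathcal H)$ be the $L^p$ distance from $V$ to the $\mathcal H$-measurable variables. It is 1-Lipschitz in $V$, and

$$e(V\mid\mathcal H)^p=E\min_a\int|x-a|^p\,P(V\in dx\mid\mathcal H).$$

On laws supported in a fixed compact interval, the minimum is a bounded continuous function of the law. Truncate $S_m/\sqrt m$, apply Theorem 1, and remove the truncation by uniform integrability. For both $\mathcal H=\sigma(Y)$ and $\mathcal H=\sigma(Y_{[1,m]})$, we get

$$e(S_m/\sqrt m\mid\mathcal H)^p\to c_p.\tag{12}$$

**The two bounds.** For any function $\eta$ of $Y$, (11) gives

$$s\|\eta-\tau\|_p\ge e(S_m\mid Y)-o(\sqrt n).$$

Conversely, let $\hat S$ be an $L^p$-optimal estimator of $S_m$ from $Y_{[1,m]}$. Then

$$\eta=\max\big\{m,\lceil(\ell-\hat S)/s\rceil\big\}$$

is a stopping time, and (11) gives

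$$s\|\eta-\tau\|_p\le e(S_m\mid Y_{[1,m]})+o(\sqrt n).$$

Since $m\sim\ell/s$, (12) completes the proof. ∎

## 8. Proofs of Propositions 5 and 6

**Proof of Proposition 5.** Independence gives $\pi_t=P(\tau\le t\mid Y)$. This is the immersion property of Brémaud and Yor [4]. In particular, $\pi_t$ increases to 1.

The error $|\eta-\tau|$ is the Lebesgue measure of the set of $x$ at which $\mathbf 1_{\{\eta\le x\}}$ and $\mathbf 1_{\{\tau\le x\}}$ differ. For $x\in[t,t+1)$, their probability of differing given $Y$ is at least $\min(\pi_t,1-\pi_t)$. Since $\pi_t$ is monotone, the stated stopping time attains equality for all $x$ simultaneously. ∎

**Proof of Proposition 6.** On $[-\pi,\pi]$, put

$$F(\theta)=2+\sin\log\log(10/|\theta|)\quad(\theta\ne0),\qquad F(0)=1.$$

This function is even, lower semicontinuous and at least 1. It is therefore a strictly increasing limit of positive even trigonometric polynomials. Applying the Fejér–Riesz theorem to successive differences gives $F=\sum_j|\hat h_j|^2$, for finite real filters $(h_{j,1},\dots,h_{j,n_j})$.

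We reveal noisy outputs of these filters by local observations, using one-time pads. Let $\iota(x)=(x,\sqrt2x)\bmod1$, an injective homomorphism from $\mathbb R$ to $\mathbb T^2$.

Take independent variables $\xi_t\sim N(s,1)$, $N^j_t\sim N(0,1)$, and $O^{j,i}_t$ uniform on $\mathbb T^2$ for $1\le i<n_j$. Put $O_t^{j,0}=0$ and $O_t^{j,n_j}=\iota(N_t^j)$. Let $Y_t$ have coordinates

$$Y_t^{j,i}=O_t^{j,i}-O_{t-1}^{j,i-1}+\iota(h_{j,i}\xi_t),\qquad1\le i\le n_j.$$

Then $(\xi_t,Y_t)$ has the required form, and

$$\sum_{i=1}^{n_j}Y^{j,i}_{t+i}=\iota\Big(\sum_ih_{j,i}\xi_{t+i}+N^j_{t+n_j}\Big).$$

The coordinates with $i<n_j$ are i.i.d. uniform and independent of all the Gaussian variables. So $Y$ carries exactly the information about $\xi$ contained in the noisy filter outputs.

By Wiener's smoothing formula, the posterior of $\xi$ is Gaussian with error spectral density $1/(1+F)$. Hence

$$\operatorname{Var}(X_n\mid Y)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{\sin^2(n\theta/2)}{\sin^2(\theta/2)}\,\frac{d\theta}{1+F(\theta)}\sim\frac n{1+F(1/n)}.$$

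The last step uses the substitution $\theta=x/n$ and the fact that $F(x/n)-F(1/n)\to0$ for $x\ne0$.

The linearization (11) depends only on the law of $\xi$, so it applies here. It gives

$$\inf_{\eta=\eta(Y)}E|\eta-\tau_\ell|\sim\sqrt{\frac{2\ell}{\pi s^3(1+F(s/\ell))}}.$$

Since $F(s/\ell)$ oscillates between 1 and 3, the normalized error has no limit. ∎

## References

1. M. Allahbakhshi and A. Quas, Class degree and relative maximal entropy. arXiv:1001.5323.
2. L. E. Baum and M. Katz, Convergence rates in the law of large numbers. *Trans. Amer. Math. Soc.* 120 (1965).
3. J. J. Birch, Approximations for the entropy for functions of Markov chains. *Ann. Math. Statist.* 33 (1962).
4. P. Brémaud and M. Yor, Changes of filtrations and of probability measures. *Z. Wahrsch. Verw. Gebiete* 45 (1978).
5. M. V. Burnashev and A. Tchamkerten, Tracking a random walk first-passage time through noisy observations. *Ann. Appl. Probab.* 22 (2012).
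6. M. V. Burnashev and A. Tchamkerten, Estimating a random walk first-passage time from noisy or delayed observations. arXiv:1203.4810.
7. P. Chigansky and R. van Handel, A complete solution to Blackwell's unique ergodicity problem for hidden Markov chains. *Ann. Appl. Probab.* 20 (2010).
8. P. Hall and C. C. Heyde, *Martingale Limit Theory and Its Application*. Academic Press, 1980.
9. T. Kaijser, A limit theorem for partially observed Markov chains. *Ann. Probab.* 3 (1975).
10. O. Kallenberg, *Random Measures, Theory and Applications*. Springer, 2017.
11. M. Maxwell and M. Woodroofe, Central limit theorems for additive functionals of Markov chains. *Ann. Probab.* 28 (2000).
12. U. Niesen and A. Tchamkerten, Tracking stopping times through noisy observations. *IEEE Trans. Inform. Theory* 55 (2009).
13. H. Thorisson, *Coupling, Stationarity, and Regeneration*. Springer, 2000.
14. N. F. Travers, Exponential bounds for convergence of entropy rate approximations in hidden Markov models satisfying a path-mergeability condition. arXiv:1211.6181.
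15. R. van Handel, The stability of conditional Markov processes and Markov chains in random environments. *Ann. Probab.* 37 (2009).
16. J. Yoo, Multiplicity of measures under factor codes and class degree joinings. arXiv:1501.01751.
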